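\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\bb}{\mathbb}
\newcommand{\Ks}{K^{\mathrm{s}}}
\newcommand{\Knr}{K^{\mathrm{nr}}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[A short proof of the extendability criterion]{A short proof of the extendability criterion for K3 or Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

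\begin{document}

\begin{abstract}
Let $G$ be a finite group acting, possibly semi-linearly, on a K3 or Enriques surface $X$ with good reduction. Zhao proved that the second $\ell$-adic cohomology groups of $X$ and of its reduction decide whether the action extends to a smooth model. We give a short proof, in which the model is found by minimizing a tuple of intersection numbers. It uses no singular models, Weyl groups, or non-abelian cohomology. It also shows that one only has to compare the dimensions of two spaces of invariants, and that no hypothesis on ramification is needed. We then specialize to Galois actions and to linear actions.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The following notation is used in all sections.
$$\begin{array}{ll}
K,\ \cO_K & \mbox{a complete discretely valued field and its valuation ring}\\
k & \mbox{the residue field, perfect of characteristic $p\geq 0$}\\
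\ell & \mbox{a prime different from $p$}\\
\Knr\subset\Ks & \mbox{the maximal unramified extension, inside a separable closure}\\
R,\ \overline{k} & \mbox{the valuation ring and the residue field of $\Knr$}\\
G_{E/F} & \mbox{the group of a Galois extension $E/F$}\\
G_k & \mbox{the group $G_{\overline{k}/k}=G_{\Knr/K}$}
\end{array}$$

\begin{defn}
A \emph{smooth model} of a smooth proper $K$-variety $X$ is a smooth proper algebraic space over $\cO_K$, together with an identification of its generic fibre with $X$. If one exists, $X$ has \emph{good reduction}. A group action on $X$ is \emph{extendable} if there is a smooth model to which it extends.
\end{defn}

Groups act on schemes on the right, and hence on cohomology on the left. Actions need not be $K$-linear. An action of a finite group $G$ on $X$ induces one on $K=H^0(X,\cO_X)$, which preserves $\cO_K$. The fixed field $K_0$ is called the \emph{base field} of the action.

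\subsection{Earlier work on the extendability problem}

Because of flops, a K3 surface can have many smooth models, and a group may permute them without fixing any. Liedtke and Matsumoto \cite{LM} met this problem for Galois actions, and found K3 surfaces that acquire good reduction only after a non-trivial unramified extension. Matsumoto \cite{Mat} studied it for linear actions, allowing finite extensions of $K$. Chiarellotto, Lazda, and Liedtke \cite{CLL} gave a cohomological criterion for unramified Galois actions on K3 surfaces. Zhao \cite{Zhao} generalized it to finite groups for which $K/K_0$ is unramified, and to Enriques surfaces.

The proofs in \cite{CLL} and \cite{Zhao} follow the same plan. A polarization determines a model whose special fibre has rational double points. The birational maps between its simultaneous resolutions are shown to be governed by a Weyl group $\mathcal{W}$, and the obstruction to extendability becomes a class in $H^1(G,\mathcal{W})$. The cohomology of $X$ is then identified with a twist by this class. Finally, one applies \cite[Theorem 4.1]{CLL}, which says that the reflection representation of $\mathcal{W}$ detects whether such a class is trivial. The purpose of this article is to prove the criterion without these steps.

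\subsection{Main result}

Let $X$ be a K3 or Enriques surface over $K$ with good reduction, and let $G$ be a finite group acting on $X$ with base field $K_0$. All smooth models of $X$ have the same special fibre $X^\circ$, the \emph{canonical reduction}, and $G$ acts on it by specialization. Put
$$V=H^2_{\et}(X_{\Ks},\bb{Q}_\ell(1)),\qquad V^\circ=H^2_{\et}(X^\circ_{\overline{k}},\bb{Q}_\ell(1)).$$
The group
$$\Gamma=G\times_{G_{K/K_0}}G_{\Knr/K_0}$$
is an extension of $G$ by $G_k$, and it acts on $V$ and $V^\circ$ (see Section \ref{sec:action}). So $G$ acts on the $G_k$-invariants of both spaces.

\begin{thm}\label{main}
Let $X$ be a K3 or Enriques surface over $K$ with good reduction, and let $G$ be a finite group acting on $X$. Then $\dim V^\Gamma\leq\dim (V^\circ)^\Gamma$, and the following are equivalent.
\begin{enumerate}
\item The action of $G$ is extendable.
\item $V$ and $V^\circ$ are isomorphic representations of $\Gamma$.
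\item $V^{G_k}$ and $(V^\circ)^{G_k}$ are isomorphic representations of $G$.
\item $\dim V^\Gamma=\dim (V^\circ)^\Gamma$.
\end{enumerate}
\end{thm}

When $K/K_0$ is unramified, the equivalence of (1) and (3) is Zhao's main theorem \cite[Theorem 1.5]{Zhao}. Their equivalence with (2) is \cite[Theorem 4.7]{Zhao}, where $\Gamma$ is written $\overline{G}_k$. Condition (4), the inequality, and the ramified case are by-products of our proof.

The idea is as follows. Each smooth model identifies $V$ with $V^\circ$, so it assigns to classes in $V$ a degree with respect to an invariant ample class $h$ on $X^\circ$. We choose the model that makes the degrees of certain invariant classes as small as possible. These classes are then orthogonal to every curve along which the action fails to extend. Under (4), the class $h$ lies in their span, so there is no such curve. This argument is Proposition \ref{key}.

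The two geometric inputs are not new, and both are also used in \cite{CLL} and \cite{Zhao}. The first describes the limit of the graph of an isomorphism (Lemma \ref{graph}). This description, and the idea of testing it against a positive class, go back to the proof of the Torelli theorem by Burns and Rapoport \cite{BR}. The second is the flop of a single $(-2)$-curve (Proposition \ref{flop}). We prove both from the general facts listed in Section \ref{sec:prelim}. The minimization is modelled on the usual way of moving a vector into the fundamental chamber of a reflection group.

\subsection{Applications of the main result}

For Galois actions, we obtain a numerical form of the $\ell$-adic criterion of \cite{CLL}.

\begin{cor}\label{galois}
Let $X$ be a K3 or Enriques surface over $K$ that has good reduction over a finite unramified extension. Then $X$ has good reduction over $K$ if and only if $\dim V^{G_k}=\dim(V^\circ)^{G_k}$.
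\end{cor}

For linear actions, the Galois group can be ignored once it fixes the divisor classes of the reduction. This always happens after a finite unramified extension.

\begin{cor}\label{linear}
In Theorem \ref{main}, assume that $G$ acts $K$-linearly and that $G_k$ acts trivially on $\mathrm{NS}(X^\circ_{\overline{k}})\otimes\bb{Q}$. Then the action is extendable if and only if $H^2_{\et}(X_{\Ks},\bb{Q}_\ell)$ and $H^2_{\et}(X^\circ_{\overline{k}},\bb{Q}_\ell)$ are isomorphic representations of $G$.
\end{cor}

This variant appears in \cite[Theorem 1.7]{Zhao} without the assumption on $G_k$. Example \ref{example} shows that the assumption cannot simply be dropped. Both corollaries are proved in Section \ref{sec:applications}.

\section{Preliminaries}\label{sec:prelim}

This section collects the results that we quote and defines the action of $\Gamma$. Until Section \ref{sec:applications}, $X$ and $G$ are as in Theorem \ref{main}. We write $S=X^\circ_{\overline{k}}$. This is a smooth projective surface with numerically trivial canonical class. A \emph{curve} on $S$ means an integral curve, and we use the same letter for its class in $V^\circ$.

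\subsection{Canonical reduction and comparison isomorphisms}\label{sec:facts}

Let $\sM$ be the set of smooth models of $X_{\Knr}$ over $R$, up to isomorphisms that are the identity on the generic fibre. It is non-empty. Each of its members is defined over the valuation ring of a finite unramified extension of $K$. We use two standard facts.

\begin{enumerate}
\item[(A)] For $\cX,\cY\in\sM$, the birational map $\cX\dashrightarrow\cY$ is an isomorphism near the generic points of the special fibres. The induced birational map of special fibres is an isomorphism.
\end{enumerate}

This holds because the special fibres are minimal and not ruled; see \cite{MM} and \cite[Proposition 4.7]{LM}. It is the fact that defines $X^\circ$ and the specialization of automorphisms. We use it to identify the special fibre of every $\cX\in\sM$ with $S$.

\begin{enumerate}
\item[(B)] For a smooth proper algebraic space over $R$, base change gives an isomorphism between the $\ell$-adic cohomology rings of the geometric generic fibre and of the special fibre. It is functorial, it respects trace maps, and it takes the class of a cycle on the generic fibre to the class of the special fibre of its closure.
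\end{enumerate}

See \cite[Cycle, \S2]{SGA}, and \cite[Section 2 and Lemma 5.6]{LM} for the setting of algebraic spaces. The standing hypothesis of \cite{LM} that $K$ has characteristic zero plays no role in (A) or (B); compare \cite{CLL2}. By (B), each $\cX\in\sM$ gives an isometry
$$V\longrightarrow V^\circ,\qquad v\longmapsto v_{\cX}$$
for the intersection pairings. Moreover, the inertia group of $K$ acts trivially on $V$.

\subsection{The action on smooth models}\label{sec:action}

An element $\gamma=(g,\tau)$ of $\Gamma$ acts on $X_{\Knr}$ by $g$ on $X$ and by $\tau$ on $\Knr$. It acts on $S$ by specialization, and on $V^\circ$ by pullback. To let it act on $V$ we lift $\tau$ to $\Ks$; the lift does not matter because inertia acts trivially. These actions preserve the intersection pairings.

For $\cX\in\sM$, define $\gamma\cX\in\sM$ to be the same algebraic space, with the open immersion $X_{\Knr}\to\cX$ precomposed with $\gamma$, and with the map to $\Spec R$ adjusted so that this immersion is $R$-linear. Then $\gamma$ extends to an automorphism of $\cX$ if and only if $\gamma\cX=\cX$ in $\sM$. The tautological semi-linear isomorphism $\gamma\cX\to\cX$ restricts to $\gamma$ on both fibres. By functoriality,
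\begin{equation}\label{transport}
(\gamma v)_{\gamma\cX}=\gamma(v_{\cX})\qquad\text{for all }v\in V.
\end{equation}

\subsection{Contraction of divisors}

We need the following case of Artin's criterion. The divisor in it may be non-reduced.

\begin{thm}[{\cite[Corollary 6.10]{Artin}}]\label{artin}
Let $B$ be a proper algebraic space over $\cO_K$, and let $E\subset B$ be an effective Cartier divisor with ideal $J$. Let $\rho:E\to Y$ be a morphism of proper algebraic spaces over $\cO_K$ with $\rho_*\cO_E=\cO_Y$. Assume that $J/J^2$ is $\rho$-ample and that $R^1\rho_*(J^m/J^{m+1})=0$ for all $m\geq1$. Then there is a proper surjection $q:B\to B'$ onto an algebraic space of finite type over $\cO_K$, which maps $B\setminus E$ isomorphically onto $B'\setminus q(E)$, and whose fibres over $q(E)$ are set-theoretically the fibres of $\rho$.
\end{thm}

\section{Smooth models and flops}

Here we determine how $v_{\cX}$ depends on $\cX$, first for two arbitrary models and then for a flop.

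\subsection{Change of model}

\begin{lem}\label{graph}
Let $\cX,\cY\in\sM$. There are curves $C_1,D_1,\dots,C_m,D_m$ on $S$, not necessarily distinct, such that
$$v_{\cY}=v_{\cX}+\sum_{i=1}^m(v_{\cX}\cdot C_i)D_i\qquad\text{for all }v\in V,$$
and such that $m\geq 1$ if $\cX\neq\cY$.
\end{lem}

\begin{proof}
Let $\Delta\subset\cX\times_R\cY$ be the closure of the diagonal of the generic fibre. Its special fibre is an effective $2$-cycle on $S\times S$. By (A), this cycle contains the diagonal $\Delta_S$ with multiplicity one, and its other components dominate neither factor. Having dimension two, these components are products of curves. So the cycle is $\Delta_S+\sum_{i=1}^m C_i\times D_i$. The generic fibre of $\Delta$ acts on $V$ as the identity correspondence, and the formula follows from (B).

If $m=0$, both projections from $\Delta$ are proper, birational, and quasi-finite. By Zariski's main theorem they are isomorphisms, so $\cX=\cY$.
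\end{proof}

Let $N^\circ\subset V^\circ$ be the lattice of divisor classes. Its intersection form is non-degenerate, so $V^\circ=(N^\circ\otimes\bb{Q}_\ell)\oplus(N^\circ)^\perp$. By Lemma \ref{graph}, the lattice
$$N=\{v\in V: v_{\cX}\in N^\circ\}$$
does not depend on $\cX$, and neither does the isomorphism $N^\perp\to(N^\circ)^\perp$, $v\mapsto v_{\cX}$. Hence \eqref{transport} shows that $N$ is stable under $\Gamma$ and that this isomorphism is $\Gamma$-equivariant. For every subgroup $H\subset\Gamma$ we therefore have
\begin{equation}\label{count}
\dim(V^\circ)^H-\dim V^H=\rk(N^\circ)^H-\rk N^H.
\end{equation}

Summing the $G$-translates of a hyperplane section gives an invariant effective ample divisor on $X$, and likewise on $X^\circ$. Let $\lambda\in V^\Gamma$ and $h\in(N^\circ)^\Gamma$ be their classes. By the Hodge index theorem, the set $\{u\in N^\circ\otimes\bb{R}:u^2>0\}$ has two components. The one containing $h$ is the \emph{positive cone}. Each of its elements pairs positively with every non-zero element of its closure. For every $\cX\in\sM$, the class $\lambda_{\cX}$ is effective and has positive square, by (B). Thus $\lambda\in N^\Gamma$, and $\lambda_{\cX}$ lies in the positive cone.

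\subsection{The flop of a curve}

The next statement is the elementary modification of \cite{BR}. For versions over $\cO_K$, see \cite[Proposition 4.2]{LM}, \cite[Proposition 7.5]{CLL}, and \cite[Proposition 3.5]{Zhao}. We prove it by performing Atiyah's flop \cite{Atiyah} on the largest infinitesimal lifting of the curve, which is a one-step form of Reid's construction \cite{Reid}.

\begin{prop}\label{flop}
Let $\cX\in\sM$, and let $C$ be a curve on $S$ with $\lambda_{\cX}\cdot C\leq0$. Then there is $\cX^+\in\sM$ such that
$$v_{\cX^+}=v_{\cX}+(v_{\cX}\cdot C)C\qquad\text{for all }v\in V.$$
\end{prop}

\begin{proof}
Since $\lambda_{\cX}$ lies in the positive cone, $C^2<0$. By adjunction, $C\cong\bb{P}^1$ and $C^2=-2$. The group $G$ plays no part in this proof, so we may replace $K$ by a finite unramified extension. We then regard $\cX$ as a model over $\cO_K$, with $C\cong\bb{P}^1_k$. Let $\pi$ be a uniformizer.

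\emph{Step 1: the largest lifting.} The normal bundle $\cO_C(-2)$ has no non-zero sections, so $C$ has at most one flat lifting inside $\cX$ over each ring $\cO_K/\pi^n$. If it had one for all $n$, it would lift over $\cO_K$ by Grothendieck's existence theorem \cite[Chapter V]{Knutson}. Ampleness of $\lambda$ would then give $\lambda_{\cX}\cdot C>0$. So there is a largest $n$ for which a lifting $Z$ exists. Put $A=\cO_K/\pi^n$. As $\bb{P}^1$ is rigid, $Z\cong\bb{P}^1_A$.

The ideal $I$ of $Z$ in $\cX$ is locally generated by a regular sequence $(\pi^n,f)$, and there is an exact sequence of vector bundles
$$0\longrightarrow\cO_Z\xrightarrow{\ \pi^n\ }I/I^2\longrightarrow\cO_Z(2)\longrightarrow0.$$
Its restriction to $C$ does not split. Indeed, a splitting would give a map $I\to\cO_C$ sending $\pi^n$ to $1$. The kernel of this map would locally have the form $(\pi^{n+1},f-c\pi^n)$, and would define a lifting over $\cO_K/\pi^{n+1}$.

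A non-split extension of $\cO(2)$ by $\cO$ on $\bb{P}^1_k$ is isomorphic to $\cO(1)^{\oplus2}$. Since $H^1(C,\cO_C)=0$, this isomorphism lifts to $I/I^2\cong\cO_Z(1)^{\oplus2}$. The section $\pi^n$ becomes a pair $(s_0,s_1)$ of linear forms with no common zero. We take them as homogeneous coordinates on $Z$.

\emph{Step 2: blowing up and down.} Let $b:B\to\cX$ be the blow-up of $Z$, with exceptional divisor $E$ and $J=\cO_B(-E)$. By Step 1,
$$E=Z\times_AZ^+,\qquad J/J^2=\cO_E(1,1),$$
where $Z^+=\bb{P}^1_A$ has coordinates $t_0,t_1$, and the image of $\pi^n$ in $J/J^2$ is $s_0t_0+s_1t_1$. Theorem \ref{artin} applies to the projection $\rho:E\to Z^+$ and gives a contraction $q:B\to\cX^+$. By Stein factorization we may assume $q_*\cO_B=\cO_{\cX^+}$. Since $B$ is proper and flat over $\cO_K$, so is $\cX^+$. Also $\cX^+\setminus q(E)\cong\cX\setminus C$.

\emph{Step 3: smoothness.} Let $z\in Z^+$ be a closed point, say with $t_0(z)\neq0$, and let $O=\widehat{\cO}_{Z^+,z}$. Let $T$ be the complete local ring of $\cX^+$ at the corresponding point of $q(E)$, and let $\widehat{B}$ be the completion of $B$ along $\rho^{-1}(z)$. The theorem on formal functions, applied to $q$ and to $\rho$, gives
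$$T=\varprojlim_m H^0(\widehat{B},\cO/J^m),\qquad H^i(\widehat{B},J^m/J^{m+1})=H^i(\bb{P}^1_O,\cO(m)).$$
The last group vanishes for $i=1$ and $m\geq0$. So $T$ is complete for a filtration $T=T_0\supset T_1\supset\cdots$ whose associated graded ring is $O[s_0,s_1]$. The class of $\pi^n$ in $T_1/T_2$ is $s_0+(t_1/t_0)s_1$. If $\eta\in T_1$ lifts $s_1$, it follows by completeness that $T_1=(\pi^n,\eta)$. Hence $T/(\pi,\eta)=O/\pi$ is a discrete valuation ring, and the two-dimensional local ring $T/\pi$ is regular. As $k$ is perfect, $\cX^+$ is a smooth model.

\emph{Step 4: the formula.} Base change back to $R$. The maps $b$ and $q$ agree on the generic fibre but contract different rulings of $E$, so $\cX^+\neq\cX$. The two models agree away from $C\subset S$, so all the curves in the proof of Lemma \ref{graph} equal $C$. Thus $v_{\cX^+}=v_{\cX}+m(v_{\cX}\cdot C)C$ for some $m\geq1$. Taking $v_{\cX}=C$ and comparing squares gives $(1-2m)^2=1$, so $m=1$.
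\end{proof}

\section{Extendability and invariant classes}

We now find the required model over $R$, and then descend it to $\cO_K$.

\subsection{A model of least degree}

\begin{prop}\label{key}
We have $\rk N^\Gamma\leq\rk(N^\circ)^\Gamma$. If equality holds, then some $\cX\in\sM$ is fixed by $\Gamma$.
\end{prop}

\begin{proof}
Choose $e_1=\lambda,e_2,\dots,e_r\in N^\Gamma$ forming a basis of $N^\Gamma\otimes\bb{Q}$. After adding multiples of $\lambda$ to $e_2,\dots,e_r$, we may assume that $e_j^2>0$ and $e_j\cdot\lambda>0$ for all $j$. Then $(e_j)_{\cX}$ lies in the positive cone for every $\cX\in\sM$, because $\lambda_{\cX}$ does. For $u\in N^\circ$, put
$$d_{\cX}(u)=\big((e_1)_{\cX}\cdot u,\ \dots,\ (e_r)_{\cX}\cdot u\big)\in\bb{Z}^r,$$
and order $\bb{Z}^r$ lexicographically. The vectors $d_{\cX}(h)$ lie in the well-ordered subset $\bb{N}^r$. Fix $\cX\in\sM$ for which $d_{\cX}(h)$ is least.

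We claim that $d_{\cX}(C)\geq0$ for every curve $C$. If $d_{\cX}(C)<0$, then its first entry $\lambda_{\cX}\cdot C$ is at most $0$. Proposition \ref{flop} gives a model $\cX^+$ with
$$d_{\cX^+}(h)=d_{\cX}(h)+(C\cdot h)\,d_{\cX}(C)<d_{\cX}(h),$$
contrary to the choice of $\cX$.

Now let $\gamma\in\Gamma$, and apply Lemma \ref{graph} to $\cX$ and $\gamma\cX$. Together with \eqref{transport}, it gives
\begin{equation}\label{difference}
\gamma(v_{\cX})-v_{\cX}=\sum_{i=1}^m(v_{\cX}\cdot C_i)D_i\qquad\text{for all }v\in N^\Gamma.
\end{equation}
The left side is orthogonal to $h$, since $\gamma$ is an isometry fixing $h$. Taking $v=e_1,\dots,e_r$, we get
$$\sum_{i=1}^m(D_i\cdot h)\,d_{\cX}(C_i)=0.$$
Here $D_i\cdot h>0$ and $d_{\cX}(C_i)\geq0$, so every $d_{\cX}(C_i)$ is zero. In other words, $v_{\cX}\cdot C_i=0$ for all $v\in N^\Gamma$ and all $i$. By \eqref{difference}, $\gamma$ fixes $v_{\cX}$. As $\gamma$ was arbitrary, $v\mapsto v_{\cX}$ embeds $N^\Gamma$ in $(N^\circ)^\Gamma$, which proves the inequality.

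If the ranks are equal, a positive multiple of $h$ has the form $v_{\cX}$ with $v\in N^\Gamma$. An ample class is orthogonal to no curve. So for every $\gamma$ we have $m=0$, and hence $\gamma\cX=\cX$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The inequality follows from \eqref{count} and Proposition \ref{key}.

If the action of $G$ extends to a smooth model, the base change $\cX$ of that model to $R$ is fixed by $\Gamma$. By \eqref{transport}, the map $v\mapsto v_{\cX}$ is then $\Gamma$-equivariant. This proves $(1)\Rightarrow(2)$. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ follow by taking invariants under $G_k$ and then under $G$.

Assume (4). By \eqref{count} and Proposition \ref{key}, some $\cX\in\sM$ is fixed by $\Gamma$. Choose a finite extension $L/K$ inside $\Knr$, Galois over $K_0$, such that $\cX$ comes from a smooth model $\cX'$ of $X_L$. The finite group $\Gamma'=\Gamma/G_{\Knr/L}$ acts on $X_L$. This action extends to $\cX'$. Indeed, two models are equal exactly when the closure of the diagonal projects isomorphically onto both, and this can be checked after the faithfully flat base change $\cO_L\to R$.

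The action of the normal subgroup $G_{L/K}\subset\Gamma'$ on $\cX'$ is a descent datum for the finite \'etale cover $\Spec\cO_L\to\Spec\cO_K$. \'Etale descent is effective for algebraic spaces, so $\cX'/G_{L/K}$ is a smooth model of $X$. It carries an action of $\Gamma'/G_{L/K}=G$ extending the given one. This proves $(4)\Rightarrow(1)$. \qed

\section{Applications}\label{sec:applications}

It remains to deduce the two corollaries and to give the example announced in the introduction.

\subsection{Galois actions}

\begin{proof}[Proof of Corollary \ref{galois}]
Let $L/K$ be a finite unramified Galois extension such that $X_L$ has good reduction. In this setting, $X^\circ$ means the descent of $(X_L)^\circ$ to $k$ along the specialized action of $G_{L/K}$. By \'etale descent, $X$ has good reduction if and only if the action of $G_{L/K}$ on $X_L$ is extendable. For this action $\Gamma=G_k$, so the claim is the equivalence of (1) and (4) in Theorem \ref{main}.
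\end{proof}

\subsection{Linear actions}

For a linear action we have $\Gamma=G\times G_k$, and the Tate twist does not change the representations of $G$.

\begin{proof}[Proof of Corollary \ref{linear}]
Necessity follows from Theorem \ref{main}. Conversely, suppose $V\cong V^\circ$ as representations of $G$. Then $\rk N^G=\rk(N^\circ)^G$ by \eqref{count}. The group $G_k$ acts trivially on $N^\circ$ by assumption. It also acts trivially on $N$, because a smooth model over $\cO_K$ gives a $G_k$-isomorphism $N\cong N^\circ$. Hence $\rk N^\Gamma=\rk(N^\circ)^\Gamma$, which by \eqref{count} is condition (4) of Theorem \ref{main}.
\end{proof}

The following example is in the spirit of those in \cite[Section 7]{LM}.

\begin{exmp}\label{example}
Let $K=\bb{Q}_7$, $a=x^2-yz$, and $b=x^4+y^4+z^4$. Consider the double cover $\mathcal{P}$ of $\bb{P}^2_{\bb{Z}_7}$ and the involution $g$ given by
$$(w-7z^3)(w+7z^3)=ab,\qquad g(x,y,z,w)=(-x,y,z,-w).$$
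Over $\overline{\bb{F}}_7$, the curves $a=0$ and $b=0$ are smooth. They meet transversally at the eight points $(\zeta:\zeta^2:1)$ with $\zeta^8+\zeta^4+1=0$. At these points $a,b$ are \'etale coordinates on the chart $z=1$, and $\mathcal{P}$ has the ordinary double point $ab=(w-7)(w+7)$. Elsewhere $\mathcal{P}$ is smooth over $\bb{Z}_7$. So its generic fibre $X$ is a K3 surface. Let $G=\langle g\rangle$.

The blow-up $\cX$ of $\mathcal{P}$ along $a=w-7z^3=0$ is a smooth model of $X$, with eight disjoint exceptional $(-2)$-curves $E_\zeta\subset S$. The model $g\cX$ is the blow-up along $a=w+7z^3=0$, which is the other small resolution at each double point. For these two models, the products in the proof of Lemma \ref{graph} are therefore the $E_\zeta\times E_\zeta$. Each occurs once, as in Step 4 of Proposition \ref{flop}. Let $\Lambda\subset V^\circ$ be the span of the $E_\zeta$, and identify $V$ with $V^\circ$ by means of $\cX$. This identification is $G_k$-equivariant. By \eqref{transport}, the two actions of $g$ agree on $\Lambda^\perp$ and differ by the sign $-1$ on $\Lambda$.

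On $S$, the involution sends $E_\zeta$ to $E_{-\zeta}$, so its trace on $\Lambda$ is $0$. Hence $V\cong V^\circ$ as representations of $G$.

On the other hand, four of the $\zeta$ lie in $\bb{F}_7$. The other four are the primitive twelfth roots of unity, which satisfy $\zeta^7=-\zeta$. So $G_k$ has six orbits on the curves $E_\zeta$, and $g$ preserves exactly two of them. The two actions of $g$ on $\Lambda^{G_k}$ thus have traces $2$ and $-2$. Condition (3) of Theorem \ref{main} fails, and the action is not extendable.

By Corollary \ref{linear}, the action becomes extendable over a finite unramified extension. Note also that $g$ preserves the form $dx\wedge dy/w$ and has order prime to $7$. An extension of $K$ must therefore be allowed both in \cite[Theorem 1.7]{Zhao} and in its application to symplectic actions \cite[Corollary 1.9]{Zhao}, as it is in \cite[Theorem 1.1]{Mat}.
\end{exmp}

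\end{document}
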